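# Elliptic surfaces without 1- and 3-handles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akbulut proved that the Dolgachev surface $E(1)_{2,3}$ has a handle decomposition without 1- and 3-handles. We prove the same for every simply connected elliptic surface $E(n)_{p,q}$ with $\min(p,q)\le\max(9,5n-1)$, and for every knot surgery $E(n)_K$ along a knot of bridge number at most $6n-1$. In particular, it holds for any fixed coprime pair $(p,q)$, and for any fixed knot $K$, once $n$ is large. We also enlarge the known ranges in which the 1-handles alone can be removed, answering a question of Tange.

## 1. Introduction

Call a closed smooth 4-manifold *perfect* if it has a handle decomposition consisting of one 0-handle, some 2-handles and one 4-handle. Kirby's Problem 4.18 [Ki] asks whether every simply connected closed 4-manifold is perfect, or at least has a decomposition without 1-handles.

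Let $E(n)$, $n\ge1$, be the simply connected elliptic surface with Euler characteristic $12n$ and no multiple fibres. Let $E(n)_{p,q}$ be its logarithmic transform with coprime multiplicities $p,q$. Let $E(n)_K$ be its Fintushel–Stern knot surgery along a fibre [FS1], and let $b(K)$ be the bridge number of $K$. Harer, Kas and Kirby [HKK] conjectured that $E(1)_{2,3}$ needs 1-handles. Gompf [G] conjectured that $E(n)_{p,q}$ is not perfect when $p,q\ge2$.

### Previous results

The following manifolds were known to be perfect.

* $E(1)_{2,3}$, and an infinite family of knot surgeries on $E(1)$ (Akbulut [A1, A2]).
* $E(n)_K$ for the $(2,q)$ torus knots, and hence $E(1)_{2,q}$ (Monden–Yabuguchi [MY]).
* $E(n)_K$ for fibred two-bridge knots and for the Stallings knots, which have three bridges (Lee–Yun [LY]).

The following were known to have decompositions without 1-handles, with no control of the 3-handles.

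* $E(n)_{p,q}$ for $(p,q)=(2,3),(2,5),(3,4),(4,5)$ (Yasui [Y]).
* $E(n)_{5,6}$, $E(n)_{6,7}$, $E(n)_{7,8}$, $E(n)_{8,9}$ for $n\ge4,5,9,24$ respectively (Kusuda [Ku]).
* $E(n)_{p,q}$ for $\min(p,q)\le4$, $E(1)_{p,q}$ for $\min(p,q)\le9$, and $E(n)_K$ for $b(K)\le9n$ (Tange [T]).

Tange asks in [T] whether $E(1)_{10,11}$ has a decomposition without 1-handles.

### New results

**Theorem A.** *Let $n\ge1$, and let $p,q$ be coprime positive integers.*

1. *If $\min(p,q)\le\max(9,\,5n-1)$, then $E(n)_{p,q}$ is perfect.*
2. *If $\min(p,q)\le\max(11,\,9n)$, then $E(n)_{p,q}$ has a handle decomposition without 1-handles.*

**Theorem B.** *Let $n\ge1$, and let $K\subset S^3$ be any knot.*

1. *If $b(K)\le6n-1$, then $E(n)_K$ is perfect.*
2. *If $b(K)\le12n-1$, then $E(n)_K$ has a handle decomposition without 1-handles.*

These theorems have the following consequences.

* For every coprime pair $(p,q)$, all but finitely many of the surfaces $E(n)_{p,q}$ are perfect. The same holds for $E(n)_K$, for every knot $K$.
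* All the surfaces $E(n)_{p,q}$ in the second list above are perfect. Gompf's conjecture fails infinitely often for every $n$. To my knowledge, the only counterexamples known before were the surfaces $E(1)_{2,q}$.
* Tange's question has a positive answer.
* For every $n$, every Alexander polynomial is that of a knot $K$ with $E(n)_K$ perfect. Indeed, Fujii [F] realizes every Alexander polynomial by a three-bridge knot.

We do not settle the problem for all $(n,p,q)$. For example, we do not know whether $E(1)_{10,11}$ is perfect. We also do not address the cork theorem of [A1].

### Method and credit

The main device is to slide a whole tube, together with the tangle inside it, over a single vanishing cycle. This removes arbitrarily much twisting at the cost of one 2-handle.

Several ingredients come from earlier work. Cancelling the 1-handles of a knot exterior against vanishing cycles is done in [A1, T]. Vanishing cycles are used to undo linking in [Y, Ku, T]. Splitting the manifold into two pieces without 1-handles is the strategy of [LY].

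The source file of [T] contains commented-out statements, without proofs, of Theorem B(1) and of the case $\min(p,q)\le6$ of Theorem A(1). The paper [T] itself explicitly leaves 3-handles aside.

## 2. Three lemmas on handles

A *trace* is a 4-ball with 2-handles attached. If a closed 4-manifold is the union of two traces and a cobordism between their boundaries made of 2-handles, then it is perfect. We often use that 2-handles attached along disjoint circles can be attached in any order.

**Lemma 2.1.** *Let $U$ be a 4-ball with 1-handles, with belt spheres $S_0,\dots,S_g$. Attach 2-handles, with any framings, along a link $k_0\cup\dots\cup k_g$. Suppose that $k_i$ meets $S_i$ transversely in one point and misses $S_j$ for $j>i$. Then the result is a 4-ball.*

*Proof.* Attach the pairs of handles in the order $0,1,\dots,g$. Each pair cancels. ∎

**Lemma 2.2.** *Let $H$ be a 3-dimensional handlebody, and let $\Delta_1,\dots,\Delta_g$ be disks cutting it into a ball. Let $U(H)$ be the complement in $S^1\times H$ of thin neighbourhoods of the disks $\{0\}\times\Delta_i$.*

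1. *$S^1\times H$ is obtained from $U(H)$ by attaching $g$ 2-handles, with belt circles $\{0\}\times\partial\Delta_i$.*
2. *$U(H)$ is a 4-ball with $g+1$ 1-handles. Its belt sphere $S_0$ meets $S^1\times\partial H$ along $\{0\}\times\partial H$. For $i\ge1$, its belt sphere $S_i$ meets $S^1\times\partial H$ along $S^1\times\partial\Delta_i$. In each case the removed neighbourhoods are omitted.*

*Proof.* Write $S^1=I\cup I'$, with $I'$ a short interval about $0$. Write $H=H^0\cup\bigcup H^1_i$, where $H_i^1$ is a thin 1-handle with cocore $\Delta_i$. The product decomposition has the 0-handle $I\times H^0$, the 1-handles $I'\times H^0$ and $I\times H_i^1$, and the 2-handles $I'\times H_i^1$. ∎

Write $h_L$ for the 2-handles attached along a framed link $L$.

**Lemma 2.3 (tube slide).** *Let $L\cup c$ be a framed link in the boundary of a 4-manifold $Z$, where $c$ is a knot. Let $\eta\cong D^2\times[0,1]$ be a tube in $\partial Z\setminus c$, with core $\alpha$, whose side $\partial D^2\times[0,1]$ misses $L$. The tangle $L\cap\eta$ is arbitrary. Choose a band from the side of $\eta$ to $c$ that misses $L$. Let $\eta'$ be a thin tube around the band sum $\alpha\#c$, with the same ends as $\eta$.*

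*Then there is a framed link $L'$, obtained from $L$ by moving the tangle $L\cap\eta$ into $\eta'$, such that $Z\cup h_L\cup h_c$ is diffeomorphic to $Z\cup h_{L'}$ with one more 2-handle attached.*

*Proof.* Attach $h_c$ first. In the new boundary, the framed push-off $c'$ of $c$ bounds a disk that misses $L$. Isotope $\eta$ across the band and this disk, carrying its contents along. The tube now follows $\alpha\#c'$ and lies in $\partial Z\setminus\nu c$. We may therefore attach the handles along the moved link before $h_c$.

In $\partial Z$, the arc $\alpha\#c'$ is isotopic to $\alpha\#c$ by an isotopy supported near $c$. This isotopy gives $L'$, and it carries the attaching circle of the last handle along. ∎

After such a move we call $c$ *spent*, and we no longer keep track of it. If $Z\cup h_{L'}$ is a trace, then so is $Z\cup h_L\cup h_c$.

## 3. Logarithmic transforms

Let $1\le p\le q$ be coprime. We use two standard facts; see [GS, §§8.1–8.3] and [G].

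* A genus-one Lefschetz fibration over $S^2$ with $12n$ critical points and essential vanishing cycles is isomorphic to $E(n)$.
* Remove neighbourhoods of two regular fibres of $E(n)$, and glue in two copies of $T^2\times D^2$ whose meridians have degrees $p$ and $q$ over the base circles. The result is $E(n)_{p,q}$, whatever the other choices.

### 3.1. A model

Put
$$M=S^1_t\times S^1_y\times S^1_s,\qquad F=S^1_t\times S^1_y,\qquad \Sigma=S^1_y\times S^1_s,$$
where each circle is $\mathbb R/\mathbb Z$. A *$t$-circle* is a circle $S^1_t\times\{\mathrm{pt}\}$ in $F$ or in $M$. *Vertical* means parallel to the $s$-direction.

Since $p$ and $q$ are coprime, there are linear curves $m_-,m_+\subset\Sigma$, of degrees $p,q$ over $S^1_s$, that meet in exactly one point. Choose an interval $J\subset S^1_s$ away from that point, and straighten both curves so that they are vertical over $J$. Put
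$$\Gamma_\pm=S^1_t\times m_\pm .$$

Let $\ell_\pm\subset\Gamma_\pm$ be the curves $\{0\}\times m_\pm$, pushed slightly apart in the $t$-direction near their crossing. Then $\ell_+$ meets $\Gamma_-$ transversely once, and $\ell_-$ meets $\Gamma_+$ transversely once. Over $J$, the link $\ell=\ell_-\cup\ell_+$ consists of $p+q$ vertical strands. They correspond to $p+q$ *marked points* on the circle $\{t=0\}\subset F$.

Suppose we are given disjoint disks $d_i\subset\{|t|<1/4\}\subset F$ whose interiors contain all the marked points. Let $F_0$ be the complement of their interiors. Suppose also that we are given a relation between right-handed Dehn twists,
$$T_{v_1}\cdots T_{v_{12n}}=\prod_iT_{\partial d_i}^{\,n},\tag{1}$$
in the mapping class group of $F_0$ relative to its boundary, with every $v_j$ essential in $F$.

Choose levels $s_1<\dots<s_{12n}$ in the interior of $J$. Let $W$ be the cobordism from $\partial_-W=M$ obtained by attaching 2-handles along the curves $v_j\times\{s_j\}$, with framing $-1$ relative to the fibre. We call these the *Lefschetz handles*. Orient $M$ so that the $j$-th surgery amounts to cutting along $F\times\{s_j\}$ and gluing the upper side to the lower side by $T_{v_j}$. Then $W$ is $E(n)$ with neighbourhoods of two regular fibres removed.

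For a pure braid $\sigma$ on the marked points, lying in $\bigcup d_i\times J$, let $\ell(\sigma)$ be $\ell$ with $\sigma$ inserted. This link misses the attaching circles, so it can be viewed in either end of $W$. Let $\tau$ be the product of the full twists in the disks $d_i$.

**Lemma 3.1.** *There are a fibre-preserving identification $\partial_+W\cong M$ and an integer $e=\pm n$ with the following properties.*

1. *Up to isotopy in $F_0\times J$, the belt circles of the Lefschetz handles are the curves $T_{v_1}\cdots T_{v_{j-1}}(v_j)\times\{s_j\}$.*
2. *Up to isotopy in $\bigcup d_i\times J$, the link $\ell(\sigma)\subset\partial_-W$ appears in $\partial_+W$ as $\ell(\sigma\tau^e)$.*

*Proof.* Use the identity outside $J$ and below $s_1$. On the fibres just above $s_j$, and up to the next level, use $T_{v_1}\cdots T_{v_j}$. These maps fix the disks $d_i$ pointwise.

By (1), the last map is isotopic relative to the disks to $\prod T_{\partial d_i}^n$. This in turn is isotopic to the identity, by rotating each disk through $n$ full turns. Use these isotopies over the rest of $J$. This proves (2).

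The belt circle of a handle with relative framing $-1$ is isotopic, in the surgery solid torus, to a push-off of its attaching circle in the fibre. This proves (1). ∎

We may compose this identification with $\psi\times\mathrm{id}$, where $\psi$ is any power of the Dehn twist of $F$ about $\{t=1/2\}$. This applies $\psi$ to the belt circles and does not affect property (2).

Let $H_\pm$ be the solid torus with boundary $\Sigma$ and meridian $m_\pm$. Using the chosen identifications of $\partial_\pm W$ with $M=S^1_t\times\Sigma$, we have
$$E(n)_{p,q}=(S^1_t\times H_-)\cup W\cup(S^1_t\times H_+).$$

Call $\sigma$ *admissible* if it can be drawn with the strands of $\ell_-$ vertical, and $\sigma\tau^e$ can be drawn with the strands of $\ell_+$ vertical. Fix an admissible $\sigma$ and such drawings, and write $\ell(\sigma)=k_-\cup k_+$. Thus $k_-=\ell_-$ in $\partial_-W$, and $k_+=\ell_+$ in $\partial_+W$.

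By Lemma 2.2,
$$S^1_t\times H_\pm=U_\pm\cup h_\pm,$$
where $U_\pm$ is a 4-ball with two 1-handles and $h_\pm$ is a 2-handle with belt circle $k_\pm$. The small push near the crossing is absorbed by a shift of the $t$-coordinate, which preserves $\Gamma_\pm$ and all $t$-circles.

The curves $k_-$, $k_+$ and $v_j\times\{s_j\}$ are disjoint. Hence the region between $U_-$ and $U_+$ consists of $12n+2$ two-handles that can be attached in any order. Seen from $U_-$, the handle $h_+$ is attached along $k_+$. Seen from $U_+$, the handle $h_-$ is attached along $k_-$, and the Lefschetz handles are attached along their belt circles.

Let $\mathcal C_-$ and $\mathcal C_+$ be **disjoint** sets of Lefschetz handles, and put
$$A_-=U_-\cup h_+\cup\mathcal C_-,\qquad A_+=U_+\cup h_-\cup\mathcal C_+ .$$
The preceding paragraph gives the following criterion.

**Lemma 3.2.** *If $A_-$ is a trace, then $E(n)_{p,q}$ has a decomposition without 1-handles. If both $A_-$ and $A_+$ are traces, then $E(n)_{p,q}$ is perfect.* ∎

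We shall recognize traces by the following special case of Lemmas 2.1 and 2.2.

> $(*)$ Let $k\cup c$ be a link in $M\setminus\ell_-$. Suppose that $k$ meets $\Gamma_-$ transversely once, and that $c$ is a $t$-circle missing $\Gamma_-$. Then $U_-\cup h_c\cup h_k$ is a 4-ball, for any framings. The same holds with $+$ in place of $-$.

### 3.2. Untwisting

Here we use a single disk $d_1=D$.

Divide the marked points into *bunches*, meaning maximal runs of cyclically consecutive points that belong to the same component of $\ell$. There are $2r$ bunches, where $r\le p$. Place $y=0$ in a gap so that, in order of increasing $y$, the bunches are $B_1,\dots,B_{2r}$, with the odd ones belonging to $\ell_+$ and the even ones to $\ell_-$.

Choose disjoint intervals $I_k\subset(0,1)$ such that the rectangle $R_k=[-\varepsilon,\varepsilon]\times I_k$ contains $B_k$ in its interior. Choose strictly nested rectangles
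$$D_1\subset\dots\subset D_{2r}=D\subset\{|t|<1/4,\ 0<y<1\}$$
such that $D_k$ contains $R_1,\dots,R_k$ in its interior and misses the other $R_j$.

Let $\tau_k$ be the full twist on the points in $D_k$, and let $\tau_0=1$. Put $\rho_k=\tau_k\tau_{k-1}^{-1}$. These braids commute, and
$$\tau=\rho_1\rho_2\cdots\rho_{2r}.$$
In $\rho_k$ only the points of $B_k$ move. For $k=1$ they can be taken to move inside $R_1$. For $k>1$ they move by one rotation of the annulus $D_k\setminus D_{k-1}$.

We take
$$\sigma=\prod_{k\text{ odd}}\rho_k^{-e},\qquad\text{so that}\qquad\sigma\tau^e=\prod_{k\text{ even}}\rho_k^{e}.$$
This braid is admissible.

**Proposition 3.3.** *Suppose that the handles in $\mathcal C_-$, seen from $U_-$, are attached along $t$-circles at $y=0$, in distinct levels over $J$. If $|\mathcal C_-|\ge r$, then $A_-$ is a trace.*

*Under the same hypothesis on $\mathcal C_+$, seen from $U_+$, the manifold $A_+$ is a trace if $|\mathcal C_+|\ge r+1$.*

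*Proof.* Consider $A_-$. Draw the factors $\rho_k^{-e}$ of $\sigma$ over disjoint intervals $J_k\subset J$. The $t$-circles lie outside $D\times J$, so we can move them vertically, independently of the braid. Place one of them, $c_k$, over $J_k$ for each odd $k>1$. This uses $r-1$ circles. Place the others over a separate interval.

Fix an odd $k>1$, and let $s$ be the level of $c_k$. The annulus $D_k\setminus D_{k-1}$ is a regular neighbourhood of $R_k\cup\alpha$, where $\alpha$ is an arc that leaves the side $t=\varepsilon$ of $R_k$, goes around $D_{k-1}$, and returns to the side $t=-\varepsilon$. So we may draw $\rho_k^{-e}$ with all its moving strands in
$$(R_k\times J_k)\cup\eta,$$
where $\eta$ is a thin tube around $\alpha\times\{s\}$. All other strands over $J_k$ are vertical.

Join $\alpha$ to $c_k$ by a band in $F\times\{s\}$ that runs along $t=0$, in the direction of decreasing $y$, to $y=0$. The band contains no marked point. Apply Lemma 2.3, spending $c_k$.

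The new core $\alpha\#c_k$ leaves $R_k$ and runs to $y=0$ on the side $t>0$ of the marked points. It then follows the circle $y=0$ through $t=1/2$, and returns to $R_k$ on the side $t<0$.

Let $\alpha'$ be the arc with the same endpoints that runs through $t=1/2$ inside $S^1_t\times I_k$. The arcs $\alpha\#c_k$ and $\alpha'$ cobound a disk in $F$ that misses the circle $\{t=0\}$, and therefore misses all the vertical strands. Push the tube across this disk. The strands of $B_k$ over $J_k$ now lie in
$$S^1_t\times I_k\times J_k .$$
They may be knotted and linked there, but this set is disjoint from $\Gamma_-$. The whole move takes place over $J_k$ and in the complement of $k_-$, so it is a move in $\partial U_-$.

Do this for every odd $k>1$. The factor $\rho_1^{-e}$ already has its moving strands in $R_1\times J_1$. The new attaching circle of $h_+$ therefore misses $\Gamma_-$ over $J$, and it agrees with $\ell_+$ elsewhere. So it meets $\Gamma_-$ exactly once. At least one $t$-circle is unspent and has not been moved. By $(*)$ and Lemma 2.3, $A_-$ is a trace.

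For $A_+$, apply the same argument in $\partial_+W$ to the even bunches, with $\Gamma_+$ in place of $\Gamma_-$. Now $r$ circles are spent, and one more is needed for $(*)$. ∎

### 3.3. The bounds $5n-1$ and $9n$

Here $F_0$ is a one-holed torus. We recall the following facts [FM].

* A nonseparating curve in $F_0$ is determined up to isotopy by its homology class, up to sign.
* The kernel of the action of the mapping class group on $H_1(F_0)$ is generated by $T_{\partial D}$.
* The abelianization of the mapping class group is $\mathbb Z$. A nonseparating twist maps to $1$, and $T_{\partial D}$ maps to $12$.

Consequently, a product of twelve right-handed nonseparating twists that acts trivially on homology equals $T_{\partial D}$.

Let $u$ be the class of a $t$-circle and $\gamma$ the class of the $y$-circle. Put $v=\pm\gamma-4u$. Choose the sign so that, in the basis $(u,v)$, the right-handed twist about $iu+jv$ has matrix
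$$\begin{pmatrix}1-ij&i^2\\-j^2&1+ij\end{pmatrix}.$$
Then
$$T_u^5T_v^5=\begin{pmatrix}-24&5\\-5&1\end{pmatrix},\qquad
T_{u+2v}T_{3u+v}=\begin{pmatrix}-1&1\\-4&3\end{pmatrix}\begin{pmatrix}-2&9\\-1&4\end{pmatrix}=\begin{pmatrix}1&-5\\5&-24\end{pmatrix}.$$
These two matrices are inverse to each other. So we may take (1) to be
$$\big(T_u^5\,T_v^5\,T_{u+2v}\,T_{3u+v}\big)^n=T_{\partial D}^n .$$

Let $\mathcal C_-$ consist of the $5n$ handles corresponding to the letters $T_u$. They are attached along $t$-circles, which we place at $y=0$.

Let $\mathcal C_+$ consist of the $5n$ handles corresponding to the letters $T_v$. Each complete block of twelve twists acts trivially on homology. By Lemma 3.1, the belt circles of these handles therefore all have class
$$T_u^5(v)=v+5u=u\pm\gamma .$$
Choose $\psi$ to take this class to $u$. After isotopies in their own levels of $F_0\times J$, these belt circles are $t$-circles at $y=0$.

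If $p\le5n-1$, then $r+1\le5n$. Proposition 3.3 and Lemma 3.2 show that **$E(n)_{p,q}$ is perfect for $p\le5n-1$.**

Next, the matrix of $T_u^3T_v$ has trace $-1$, so it has order three. We may therefore also take (1) to be
$$(T_u^3T_v)^{3n}=T_{\partial D}^n .$$
Let $\mathcal C_-$ consist of the $9n$ handles corresponding to $T_u$, and let $\mathcal C_+$ be empty. The same two results show that **$E(n)_{p,q}$ has a decomposition without 1-handles for $p\le9n$.**

### 3.4. Dolgachev surfaces with $p\le9$

For $n\ge2$ we have $5n-1\ge9$. To finish Theorem A(1), it remains to treat $n=1$ and $p\le9$.

**The relation.** Consider the Hesse pencil of plane cubics, spanned by $XYZ$ and $X^3+Y^3+Z^3$. It has nine base points and four singular members, each of which is a triangle. The triangle $XYZ=0$ has three base points on each side.

The monodromy of this pencil gives a relation (1) with $n=1$ and nine disks. We may take $v_1,v_2,v_3$ to be the vanishing cycles of the triangle $XYZ=0$. They are disjoint, and they cut $F$ into three annuli, each containing three of the disks. Any two such configurations of three curves and nine disks are related by an orientation-preserving diffeomorphism of $F$, up to relabelling. We choose the configuration as follows.

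Let $y_1,\dots,y_p$ be the $y$-coordinates of the marked points of $\ell_-$. Let $m'$ be the translate of $m_-$ by $-\delta$ in the $y$-direction. Take $\delta>0$ so small that $m'$ meets $m_+$ exactly once, and no marked point has $y\in[y_i-3\delta,y_i)$.

The complement of $\bigcup_i[y_i-3\delta,y_i-\delta]$ in $S^1_y$ has $p$ components. In each, choose a closed interval whose interior contains the $y$-coordinates of all marked points in that component. Add $9-p$ further intervals, disjoint from these, from each other, and from $\bigcup_i[y_i-3\delta,y_i]$. Let $d_1,\dots,d_9$ be the products of $[-\varepsilon,\varepsilon]$ with these nine intervals.

Let $v_1$ be the $t$-circle $y=y_1-2\delta$. Let $v_2$ and $v_3$ be $t$-circles lying three and six gaps further on, with $y\notin\bigcup_i[y_i-2\delta,y_i]$. Write $c_j=v_j\times\{s_j\}$.

Each disk contains at most one marked point of $\ell_-$. Hence $\sigma=\tau^{-e}$ can be drawn with the strands of $\ell_-$ vertical. Since $\sigma\tau^e=1$, this braid is admissible. Let $\mathcal C_-$ consist of the first two Lefschetz handles, and let $\mathcal C_+$ consist of the third.

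**$A_+$ is a ball.** In $\partial_+W$ the link $k_-\cup k_+$ is $\ell$. The belt circle of the third handle is $T_{v_1}T_{v_2}(v_3)=v_3$, which is a $t$-circle missing $\Gamma_+$. So $(*)$ applies.

**$A_-$ is a trace.** In $\partial_-W$ the curve $k_+$ winds around $k_-$, so it may meet $\Gamma_-$ many times. However, the parallel torus $\Gamma'=S^1_t\times m'$ misses every $d_i\times J$. Thus $k_+$ meets $\Gamma'$ transversely in exactly one point. We spend $c_1$ to replace this torus by a sphere.

Let $S=S_1\subset\partial U_-$ be the belt sphere associated with $\Gamma_-$ in Lemma 2.2. In $\partial U_-$, the surfaces $S$ and $\Gamma'$ cobound a region $\Omega$. This region is the thin copy of $T^2\times[0,1]$ between $\Gamma'$ and $\Gamma_-$, with a 3-dimensional 2-handle attached along $\ell_-$. So $\Omega$ is a solid torus with an open ball removed, and the $t$-circles on $\Gamma'$ are longitudes of it.

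Both $c_1$ and $c_2$ lie outside $\Omega$. The annulus
$$G=S^1_t\times[y_1-2\delta,\,y_1-\delta]\times\{s_1\}$$
joins $c_1$ to a longitude on $\Gamma'$. It misses $k_+$ and $c_2$.

Write $\Omega=\Omega_0\cup\eta$, where $\eta$ is a thin neighbourhood of a meridian disk and $\Omega_0\cong S\times[0,1]$. Choose the meridian disk so that its boundary misses the point $k_+\cap\Gamma'$ and meets the longitude $G\cap\Gamma'$ once. Then $\eta$ is a tube attached to the outer boundary sphere of $\Omega_0$, and its side misses $k_+$. Outside $\Omega_0\cup\eta$, exactly one strand of $k_+$ leaves that sphere.

Apply Lemma 2.3 to $\eta$ and $c_1$, using a band contained in $G$. The rest of $G$ is a disk. It exhibits the new tube as parallel to an arc in the outer boundary sphere of $\Omega_0$, and it misses the rest of $k_+$ and $c_2$. Push the tube, with its contents, across this disk into a thin exterior collar of that sphere.

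Let $S'$ be the outer boundary of this collar. The sphere $S'$ meets the new attaching circle of $h_+$ in one point, on the single strand just mentioned. It is parallel to $S$ through a region that misses $c_2$.

After an isotopy supported near that region, the attaching circle of $h_+$ meets $S$ exactly once, while $c_2$ is unchanged. The circle $c_2$ meets $S_0$ once and misses $S$. By Lemma 2.1, these two 2-handles cancel both 1-handles of $U_-$. Hence $A_-$ is a trace.

By Lemma 3.2, $E(1)_{p,q}$ is perfect. This completes the proof of Theorem A(1). ∎

## 4. Knot surgery

Let $Y$ be the exterior of $K$, with $\partial Y=\mu\times\lambda$, where $\mu$ is the meridian and $\lambda$ the longitude. Let $Q\to\mathbb D$ be the Lefschetz fibration over a disk obtained by removing a neighbourhood of a regular fibre $F$ from $E(n)$. As usual,
$$E(n)_K=(S^1\times Y)\cup Q,$$
where $\partial Q=F\times\partial\mathbb D$ is glued by identifying $F=S^1\times\mu$ and $\partial\mathbb D=\lambda$. Write $t$ for the curve $S^1\times\{\mathrm{pt}\}\subset F$, and put $b=b(K)$.

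### 4.1. Vanishing cycles

A system of disjoint arcs from the critical values to $\partial\mathbb D$ determines a cyclic sequence of vanishing cycles in $F$. This sequence can be taken to be $(u,v)^{6n}$, where $u,v$ are *any* two curves meeting once. Indeed, it has this form for some such pair [GS, §8.2]. Moving one factor around the whole word by Hurwitz moves conjugates the word by that factor, and the factors generate $SL(2,\mathbb Z)$.

The curve $T_u(v)$ meets each of $u$ and $v$ once. Choose $u,v$ so that $T_u(v)=t$. A Hurwitz move replaces $(u,v)$ by $(t,u)$. So we may use either of the sequences
$$(t,u)(u,v)^{6n-1},\qquad (t,u)(t,u)(u,v)^{6n-2}.\tag{2}$$
Represent all these cycles by linear curves missing the point $(0,0)\in F$. Call $u$ and $v$ *transverse cycles*. Each of them meets $S^1\times\{0\}$ exactly once.

### 4.2. Two traces

A bridge sphere gives a decomposition
$$Y=H_-\cup(P\times[-1,1])\cup H_+ .$$
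Here $P$ is a sphere with $2b$ holes, and each $H_\pm$ is the exterior of a trivial tangle with $b$ strings.

The handlebody $H_\pm$ meets $\partial Y$ in annuli $\mu\times I_i^\pm$. The disjoint arcs $I_i^\pm\subset\partial\mathbb D$ occur in the cyclic order $I_1^-,I_1^+,\dots,I_b^-,I_b^+$. The bridge disks $\Delta_i^\pm$ cut $H_\pm$ into a ball, and we may assume that
$$\partial\Delta_i^\pm\cap\partial Y=\{0\}\times I_i^\pm .$$

Choose disjoint arcs $C_i^\pm\subset\mathbb D$ that cut off half-disks $\mathbb D_i^\pm$ with $\mathbb D_i^\pm\cap\partial\mathbb D=I_i^\pm$. Let $\Pi$ be the remaining central polygon. We arrange that all critical values, together with their arcs, lie in the half-disks. By sliding the ends of the arcs along $\partial\mathbb D$, we can distribute either sequence in (2) among the half-disks in any consecutive blocks.

Put
$$A_\pm=(S^1\times H_\pm)\cup\bigcup_iQ|_{\mathbb D_i^\pm}.$$
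Thus $A_\pm$ is $S^1\times H_\pm$ with Lefschetz 2-handles attached along the assigned cycles, in fibres over the arcs $I_i^\pm$. These cycles miss the circles
$$a_i^\pm=\{0\}\times\partial\Delta_i^\pm .$$

**Lemma 4.1.** *Suppose that every $\mathbb D_i^-$ receives a transverse cycle, and that $\mathbb D_1^-$ also receives a cycle $t$. Then $A_-$ is a trace, and $a_1^-,\dots,a_b^-$ are belt circles of distinct 2-handles of this trace. The same holds for $A_+$.*

*Proof.* Use the belt spheres of $U(H_-)$ from Lemma 2.2. The cycle $t$ meets $S_0$ once and misses $S_1,\dots,S_b$. A transverse cycle over $I_i^-$ meets $S_i$ once and misses $S_j$ for $j\ne0,i$. By Lemma 2.1, $U(H_-)$ together with these $b+1$ handles is a ball.

The rest of $A_-$ consists of the other Lefschetz handles and the $b$ handles with belt circles $a_i^-$. ∎

### 4.3. Proofs of Theorems B(2) and A(2)

Let $b\le12n-1$. The first sequence in (2) has $12n-1$ transverse cycles. Distribute it among the half-disks $\mathbb D_i^-$ alone, so that Lemma 4.1 applies to $A_-$.

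The exterior $Y$ is obtained from $H_-$ by attaching $b-1$ three-dimensional 2-handles along $P$. Their cores are disks separating the strings of the upper tangle. The product of each with $S^1$ contributes a 2-handle and a 3-handle.

After these are attached to $A_-$, what remains of $E(n)_K$ is a copy of $F\times D^2$, glued along its whole boundary. It contributes handles of indices $2,3,3,4$. No 1-handles occur, which proves Theorem B(2).

By §3.3, the only cases of Theorem A(2) that remain have $n=1$ and $\min(p,q)\le11$. It is known that $E(1)_{p,q}\cong E(1)_K$ when $K$ is the $(p,q)$ torus knot ([FS2]; see also [T, §1]). This knot has bridge number $\min(p,q)$, so Theorem B(2) applies. ∎

### 4.4. Proof of Theorem B(1)

Let $b\le6n-1$, and use the second sequence in (2). Give one pair $(t,u)$ to $\mathbb D_1^-$ and the other to $\mathbb D_1^+$. There remain $12n-4\ge2b-2$ transverse cycles. Distribute them so that every other half-disk receives at least one. By Lemma 4.1, both $A_-$ and $A_+$ are traces.

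The cobordism between them is
$$N=(S^1\times P\times[-1,1])\cup Q|_\Pi .$$
We show that the 1-handles of $N$ cancel against 2-handles of $A_+$, and that its 3-handles cancel against 2-handles of $A_-$.

**A trivialization.** In $\partial A_\pm$, the circle $a_i^\pm$ consists of an arc in $S^1\times P$ and a section of the torus bundle over $C_i^\pm$. Fix distinct points $z_0,z_2\in F$. Since $\Pi$ is a disk without critical values, $Q|_\Pi\cong F\times\Pi$.

Any map to $F$ from the disjoint arcs $C_i^\pm$ extends over $\Pi$. After a fibrewise translation, we may therefore assume that
$$a_i^+\cap Q|_\Pi=\{z_0\}\times C_i^+,\qquad a_i^-\cap Q|_\Pi=\{z_2\}\times C_i^- .$$
By isotopy extension, we can change the product structure on $S^1\times P\times[-1,1]$ to agree with this trivialization over the other sides of $\Pi$.

**A Morse function.** Regard $\Pi$ as a cobordism, with product sides, from $\bigcup C_i^-$ to $\bigcup C_i^+$. It has a Morse function $f$ whose only critical points are $b-1$ saddles $e_1,\dots,e_{b-1}$. We can choose a gradient-like field $\xi$, tangent to the sides, such that

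* the descending arc of $e_i$ joins $C_i^-$ to $C_{i+1}^-$;
* the ascending arc of $e_i$ joins $C_i^+$ to $C_b^+$.

Let $g$ be a Morse function on $F$ with minimum $z_0$, two saddles, and maximum $z_2$. Let $\chi\ge0$ be a bump function on $\Pi$ that is supported near the points $e_i$ and equals $1$ on smaller neighbourhoods of them.

For small $\varepsilon>0$, the function $f+\varepsilon\chi g$ is Morse on $F\times\Pi$, and $\xi+\varepsilon\chi\nabla g$ is gradient-like for it. Extend both over the product part of $N$ without critical points. Over each $e_i$ there are four critical points, of indices $1,2,2,3$. The one of index 1 is $(z_0,e_i)$, and the one of index 3 is $(z_2,e_i)$.

**The cancellations.** The flow on $F\times\Pi$ covers the flow of $\xi$. It preserves $\{z_0\}\times\Pi$ and $\{z_2\}\times\Pi$. The ascending manifold of $(z_0,e_i)$ is open in the product of $F$ with the ascending arc of $e_i$. Likewise, the descending manifold of $(z_2,e_i)$ is open in the product of $F$ with the descending arc.

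Hence the following hold for $1\le j\le b-1$.

1. The circle $a_j^+$ meets the ascending manifold of $(z_0,e_j)$ transversely in one point. It misses the ascending manifolds of all other critical points of $N$.
2. The circle $a_j^-$ meets the descending manifold of $(z_2,e_j)$ transversely in one point. If $j>1$, it also meets that of $(z_2,e_{j-1})$ transversely in one point. It misses the descending manifolds of all other critical points of $N$.

Now assemble a handle decomposition of $E(n)_K$ from the trace $A_-$, the cobordism $N$, and the trace $A_+$ turned upside down. Make the gradient-like field generic by a small perturbation, which preserves (1) and (2). Then order the handles by index, without changing the flow lines [M, §4].

By (1) and Lemma 2.1, the 0-handle, the 1-handles, and the 2-handles of $A_+$ belonging to $a_1^+,\dots,a_{b-1}^+$ together form a 4-ball.

By (2) and Lemma 2.1 applied upside down, the 4-handle, the 3-handles, and the 2-handles of $A_-$ belonging to $a_1^-,\dots,a_{b-1}^-$ also form a 4-ball.

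These two sets of 2-handles are disjoint, and every remaining handle has index 2. Hence $E(n)_K$ is perfect. ∎
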